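\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ru}{R_{\rm u}}
\newcommand{\Rloc}{\bar R^{\rm loc}}
\newcommand{\Runc}{\bar R^{\rm unc}}

\title{The Optimal Memory-Rate Trade-off for Non-uniform Coded Caching with Many Files: A Square-Root Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine when file popularities can be exploited in coded caching with a large library. Consider $K$ users and $N$ files, and let $P_i$ be the total probability of the $i$ most popular files. We prove that if $P_i(2+(K-1)P_i)\le (K+1)i/N$ for all $i$, then the Maddah-Ali--Niesen scheme, which ignores the popularities, has the optimal expected rate at every cache size, up to an error that vanishes with $N$. If the condition fails, a simple scheme does better at some cache size, by an amount proportional to the violation. For many users the condition becomes $P_i\le\sqrt{i/N}$, and the critical Zipf exponent is $1/2$. The converse allows arbitrary placement, including nonlinear coding across files, provided that each broadcast is a function of the requested files. In particular, it covers uncoded placement with arbitrary delivery. For that class we remove the error term when the condition holds with a margin and $N$ is large enough. Finally, for every popularity distribution with small atoms, we find the initial segment of the trade-off with no restriction on the codes.
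\end{abstract}

\section{Introduction}
Coded caching \cite{MN} fills the users' memories before their requests are known, so that a single later broadcast can serve many of them at once. For equally popular files, the optimal rate is known exactly under uncoded placement \cite{YMA1} and within a factor of about two in general \cite{YMA2}.

Unequal popularities create a tension. Giving more memory to a popular file helps the users who request it. However, two users can share a transmission only if each can cancel the other's data, so unequal allocations waste multicast opportunities. Sahraei, Quinton and Gastpar \cite{SQG} resolved this tension for two files under uncoded placement. They observed that equal allocation remains optimal over a whole interval of popularities, and they set optimal schemes for larger libraries as a goal.

This paper studies large libraries with any number of users. We identify the distributions for which equal allocation is optimal at all cache sizes, and thereby obtain the whole trade-off for each of them.

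\subsection{Related Work}
Most results for more than two files are approximations. Partitioning the files into groups was proposed in \cite{NM}. Caching only the most popular group is order-optimal for Zipf distributions \cite{JTLC}, and is within a constant multiplicative and additive gap of optimal for all distributions \cite{ZLW}. Such bounds cannot decide whether a given placement is optimal.

A second line of work optimizes the placement for a fixed delivery algorithm \cite{JCLC,DY,SLB,DD1}. Its conclusions do not apply to other delivery algorithms, and \cite{SQG} shows that better ones exist. Converse bounds for uncoded placement were derived in \cite{SQG,DD2}. They are tight for two files and for two users, respectively, and \cite{DD2} treats further special cases. The bound of \cite{SQG} is a maximum over orderings of the requested files. Section~\ref{sec:example} shows that it is too weak for our purpose.

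Our main tool adapts the sliding demand pattern behind \cite[Theorem 4]{YMA2}. For equally popular files, that theorem gives tight bounds when the caches hold about half of the library or more. We keep track of the memory used by each file, and we obtain bounds that are tight at all cache sizes for the class of schemes considered here. A three-user inequality with similar weights appears in \cite{IZY} for unequal cache sizes. We also use symmetrization \cite{Tian}, the chain-rule bound of \cite{YMA2,WBW}, and the technique of reducing correlations by conditioning on a few random variables \cite{RT}.

\subsection{Our Contributions}
Call a delivery strategy \emph{local} if each broadcast is a function of the requested files only. The caches may still be arbitrary functions of the whole library. Under uncoded placement, locality costs nothing. Our results are the following.
\begin{itemize}
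\item We prove a converse for local delivery, valid for all $N$, $K$ and all popularities (Theorem~\ref{thm:converse}). It says that popularity can do no more than raise the memory ratio $M/N$ to an explicit value $\Phi(M)$.
\item We obtain a necessary and sufficient condition for the scheme of \cite{MN} to be optimal at all cache sizes in the large-library limit (Theorem~\ref{thm:law}). To our knowledge, no complete non-uniform trade-off was previously known for arbitrarily many users and more than two files.
\item In the model of \cite{SQG}, we give the exact trade-off at finite $N$ for the distributions that satisfy this condition with a margin (Theorem~\ref{thm:exact}).
\item For unrestricted codes, we determine the initial segment of the large-library trade-off for every popularity distribution (Theorem~\ref{thm:small}).
\end{itemize}
We do not solve the general problem. Beyond the initial segment, our optimality results assume local delivery and cover only the distributions that satisfy the condition.

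Sections~\ref{sec:notation} and \ref{sec:model} give the notation and the model, and Section~\ref{sec:example} gives an example. Section~\ref{sec:ach} describes the schemes and Section~\ref{sec:converse} proves the converse. Section~\ref{sec:opt} contains the optimality results. Sections~\ref{sec:num} and \ref{sec:conc} give numerical values and concluding remarks.

\section{Notation}\label{sec:notation}
We write $[a]=\{1,\dots,a\}$, $W_A=(W_f)_{f\in A}$ and $Z_{[i]}=(Z_1,\dots,Z_i)$. Entropies are normalized so that one file has entropy $1$. Throughout, $K\ge2$.

Let $\Ru:[0,1]\to\mathbb R$ be the piecewise linear function through the points $\big(\frac tK,\frac{K-t}{t+1}\big)$, $t=0,\dots,K$. It is convex and decreasing. For $n\in[K]$, it coincides on $[\frac{n-1}K,\frac nK]$ with the affine function
\begin{equation}
\lambda_n(\mu)=\frac{\sum_{i=1}^K\min(i,n)-\binom{K+1}2\mu}{\binom{n+1}2}.
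\end{equation}
Hence $\Ru=\max_n\lambda_n$. Also, $\lambda_n(\mu)\le K$ for $\mu\ge0$.

Define the increasing function
\begin{equation}
\varphi(P)=\frac{2P+(K-1)P^2}{K+1},\qquad 0\le P\le1 .
\end{equation}
If $a$ is binomial with parameters $K$ and $P$, then
\begin{equation}\label{eq:binom}
\E\binom{a+1}2=KP+\binom K2P^2=\binom{K+1}2\varphi(P).
\end{equation}

\section{Model Description and Problem Statement}\label{sec:model}
A server holds independent, uniformly distributed files $W_1,\dots,W_N$ of equal size. User $k\in[K]$ stores a function $Z_k$ of the files with $H(Z_k)\le M$, where $0\le M\le N$. The requests $d_1,\dots,d_K$ are then drawn independently from a distribution ${\bf p}$ with $p_1\ge\dots\ge p_N$. The server broadcasts a function $X_{\bf d}$ of the files, and user $k$ must recover $W_{d_k}$ from $(X_{\bf d},Z_k)$ and ${\bf d}$. The rate for this demand is $R({\bf d})=H(X_{\bf d})$.

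We consider the infimum of $\E R({\bf d})$, over all file sizes, for three classes of schemes:
\begin{itemize}
\item $\bar R^*(M)$: all schemes;
\item $\Rloc(M)$: arbitrary placement, with $X_{\bf d}$ a function of $W_{d_1},\dots,W_{d_K}$;
\item $\Runc(M)$: each user stores a subset of the symbols of each file, and the delivery is arbitrary.
\end{itemize}
These satisfy
\begin{equation}
\bar R^*(M)\le\Rloc(M)\le\Runc(M).
\end{equation}
To see the second inequality, suppose that the caches encode each file separately. Given ${\bf d}$, the server replaces the unrequested files by the fixed values that minimize the entropy of the broadcast. Each user can compute the cache it would have had for these values, so decoding still succeeds. The new broadcast is local and its entropy is at most $H(X_{\bf d})$.

We may assume that the scheme is \emph{symmetric} \cite{Tian}: $R({\bf d})$ is unchanged when the entries of ${\bf d}$ are permuted, and joint entropies of files and caches are unchanged when the users are permuted. Indeed, we can split each file into $K!$ parts and run one user-permuted copy of the scheme on each part. This preserves the memory bound, the expected rate and each of the three classes.

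Let $P_0=0$ and $P_i=p_1+\dots+p_i$. Let $\Phi:[0,N]\to[0,1]$ be the least concave function with $\Phi(i)\ge\varphi(P_i)$ for $i=0,\dots,N$. It is nondecreasing. Our error term is
\begin{equation}
\varepsilon=2K^{5/2}\Big(\sum_f p_f^2\Big)^{1/2}\le 2K^{5/2}\sqrt{p_1}.
\end{equation}
For fixed $K$, it vanishes whenever the largest probability does. We say that ${\bf p}$ obeys the \emph{square-root law} if
\begin{equation}\label{eq:law}
\varphi(P_i)\le \frac iN\qquad\text{for all } i\in[N].
\end{equation}
Equivalently, $P_i\le\big(\sqrt{1+(K^2-1)i/N}-1\big)/(K-1)$, which tends to $\sqrt{i/N}$ as $K\to\infty$. Taking $i=1$ in \eqref{eq:law} gives $p_1\le (K+1)/(2N)$.

\section{Motivating Example: The Case of Five Users}\label{sec:example}
Let $K=5$, and let $N$ be so large that repeated requests are negligible. Suppose that $5/8$ of the files are popular and share probability $3/4$ equally, while the others share probability $1/4$ equally. A popular file is then $1.8$ times as likely to be requested as an unpopular one.

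Let $M/N=13/40$. Equal allocation achieves $\Ru(13/40)=11/8=1.375$. With the same memory, we could instead store each symbol of a popular file at two users and each other symbol at one user. Would this help?

For this allocation, the bound of \cite{SQG} equals $2,\,2,\,1.8,\,1.6,\,1.3,\,1$ when $0,1,\dots,5$ users request popular files. Its expectation is about $1.363$, so it leaves room for a gain.

Lemma~\ref{lem:local} below shows that there is none. If each user stores fractions $\mu_1\ge\dots\ge\mu_5$ of the five requested files, the lemma gives
\begin{equation}\label{eq:ex}
3R\ge 9-(\mu_1+2\mu_2+3\mu_3+4\mu_4+5\mu_5).
\end{equation}
Suppose the fractions are $\mu_{\rm p}$ for popular files and $\mu_{\rm o}\le\mu_{\rm p}$ for the others. If $a$ users request popular files, the sum in parentheses is $15\mu_{\rm o}+\binom{a+1}2(\mu_{\rm p}-\mu_{\rm o})$. Since $\varphi(3/4)=5/8$, Equation \eqref{eq:binom} shows that its expectation is
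\[
15\left(\tfrac58\mu_{\rm p}+\tfrac38\mu_{\rm o}\right)=15M/N .
\]
Thus $\E R\ge 11/8$, however the memory is divided between the two classes.

The general proof rests on one feature of \eqref{eq:ex}. The weights $1,2,\dots,K$ turn out to be the same on every segment of the trade-off. A single condition on ${\bf p}$ therefore controls all cache sizes at once.

\section{The Placement and Delivery Strategies}\label{sec:ach}
Two known schemes suffice. The first is that of \cite{MN}. Its placement is uncoded, and it achieves rate at most $\Ru(M/N)$ for every demand. Hence
\begin{equation}\label{eq:MAN}
\Runc(M)\le\Ru(M/N).
\end{equation}
The second caches only the most popular files. It belongs to the family studied in \cite{JCLC,SLB}, and we compute its rate for completeness.

\begin{proposition}\label{prop:top}
For every $i\in[N]$ and $0\le M\le i/K$,
\begin{equation}
\Runc(M)\le K-\binom{K+1}2\frac{\varphi(P_i)}{i}\,M .
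\end{equation}
\end{proposition}
\begin{IEEEproof}
First let $M=i/K$. Split each of $W_1,\dots,W_i$ into $K$ equal pieces $W_{f,1},\dots,W_{f,K}$, and let user $k$ store $W_{f,k}$ for all $f\le i$. Suppose that $a$ users request files in $[i]$. For each pair $j,k$ of these users, the server sends $W_{d_j,k}+W_{d_k,j}$. It sends all other missing data uncoded. The rate is at most
\[
K-\frac aK-\frac1K\binom a2=K-\frac1K\binom{a+1}2 .
\]
Taking the expectation with \eqref{eq:binom} proves the claim at $M=i/K$. Memory-sharing with the point $(0,K)$ gives the rest.
\end{IEEEproof}

\section{Converse Bound}\label{sec:converse}
\begin{theorem}\label{thm:converse}
For all $N$, $K$, ${\bf p}$ and $M$,
\begin{align}
\Rloc(M)&\ge \Ru(\Phi(M))-\varepsilon,\label{eq:convloc}\\
\bar R^*(M)&\ge K-\binom{K+1}2\Phi(M)-\varepsilon.\label{eq:convall}
\end{align}
\end{theorem}

We first bound the rate of one demand and then average. Throughout this section the scheme is symmetric.

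The bounds are conditioned on a set $B\subseteq[N]$ of files. This set will later be chosen to make the requested files nearly independent given the caches. For files $f_1,\dots,f_K$ and $i\in[K]$, define
\begin{equation}\label{eq:Delta}
\Delta_i=\sum_{k=1}^K H(W_{f_k}|Z_{[i]},W_B)-H(W_{f_1},\dots,W_{f_K}|Z_{[i]},W_B)\ \ge 0 .
\end{equation}
If the files are distinct and $S,T$ are disjoint subsets of $\{f_1,\dots,f_K\}$, then
\begin{equation}\label{eq:almost}
H(W_S|W_T,Z_{[i]},W_B)\ge\sum_{f\in S}H(W_f|Z_{[i]},W_B)-\Delta_i .
\end{equation}
To see this, enlarge $T$ to the complement of $S$ in $\{f_1,\dots,f_K\}$. The left side becomes the joint entropy in \eqref{eq:Delta} minus $H(W_T|Z_{[i]},W_B)$, and the latter is at most the sum of its marginals.

\subsection{Local Delivery}
Let $\mu_f=I(W_f;Z_1|W_B)\in[0,1]$. Since the files are independent, $\sum_f\mu_f\le H(Z_1)\le M$.

\begin{lemma}\label{lem:local}
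Suppose the delivery is local. Let $f_1,\dots,f_K$ be distinct files outside $B$, listed in any order, and let $R$ be the rate of a demand for these files. Then for every $n\in[K]$,
\begin{equation}\label{eq:key}
\binom{n+1}2R\ \ge\ \sum_{i=1}^K\big(\min(i,n)-i\,\mu_{f_i}\big)-K\Delta_1 .
\end{equation}
\end{lemma}
\begin{IEEEproof}
Put $s=K-n$ and $V_l=W_{f_{n+l}}$ for $l\in[s]$. Let $h$ and $I_h$ denote entropy and mutual information conditioned on $(W_B,W_{f_1},\dots,W_{f_n})$.

For $j\in[n]$, let $X_j$ be the broadcast for the following demand:
\begin{itemize}
\item user $k\le j$ requests $f_{n+1-k}$;
\item user $j+l$ requests $f_{n+l}$, for $l\in[s]$;
\item the last $n-j$ users request $f_1,\dots,f_{n-j}$.
\end{itemize}
By symmetry, each $X_j$ has entropy $R$.

For $1\le j\le n+1$ and $0\le l\le s$, let
\[
U(j,l)=(X_j,\dots,X_n,V_1,\dots,V_l).
\]
Whenever $j+l\le K$, put $D(j,l)=h(U(j,l)\,|\,Z_{j+l})$.

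Let $j\in[n]$ and $l\in[s]$. The variables $U(j,l)$ consist of $U(j+1,l-1)$, $X_j$ and $V_l$. User $j+l$ decodes $V_l$ from $X_j$. Hence
\begin{align}
D(j,l)-D(j+1,l-1)&=h(X_j\,|\,U(j+1,l-1),Z_{j+l})\nonumber\\
&\le h(U(j,l-1))-h(U(j+1,l-1)).\label{eq:cell}
\end{align}
Sum \eqref{eq:cell} over all such $j$ and $l$. Both sides telescope. With $X=(X_1,\dots,X_n)$, we obtain
\begin{equation}\label{eq:tele}
\sum_{j=1}^n\big[D(j,s)-D(j,0)\big]+\sum_{l=0}^{s-1}\big[D(1,l)-D(n+1,l)\big]\le\sum_{l=0}^{s-1}h(X|V_{[l]}).
\end{equation}
By symmetry, $h(V_{[l]}|Z_k)$ does not depend on $k$. Therefore $D(j,s)\ge h(V_{[s]}|Z_1)$, and
\[
D(1,l)-D(n+1,l)=h(X|V_{[l]},Z_{l+1}).
\]
Substituting in \eqref{eq:tele} gives
\begin{equation}\label{eq:three}
n\,h(V_{[s]}|Z_1)\le\sum_{k=1}^nD(k,0)+\sum_{l=0}^{s-1}I_h(X;Z_{l+1}|V_{[l]}).
\end{equation}
We bound the three terms in turn.

First, \eqref{eq:almost} gives
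\begin{equation}\label{eq:t1}
h(V_{[s]}|Z_1)\ge\sum_{i=n+1}^K(1-\mu_{f_i})-\Delta_1 .
\end{equation}

Second, let $k\le j$. User $k$ decodes the file $f=f_{n+1-k}$ from $X_j$, so
\[
R\ge H(X_j,W_f|Z_k,W_B)\ge 1-\mu_f+h(X_j|Z_k).
\]
Since $D(k,0)\le\sum_{j=k}^nh(X_j|Z_k)$, it follows that
\begin{equation}\label{eq:t2}
\sum_{k=1}^nD(k,0)\le\sum_{i=1}^n i\,(R-1+\mu_{f_i}).
\end{equation}

Third, by locality, $X$ is a function of $W_{f_1},\dots,W_{f_K}$. Using \eqref{eq:almost} again,
\[
I_h(X;Z_{l+1}|V_{[l]})\le I_h(V_{l+1},\dots,V_s;Z_{l+1}|V_{[l]})\le\sum_{i=n+l+1}^K\mu_{f_i}+\Delta_1 .
\]
Summing over $l$ gives
\begin{equation}\label{eq:t3}
\sum_{l=0}^{s-1}I_h(X;Z_{l+1}|V_{[l]})\le\sum_{i=n+1}^K(i-n)\mu_{f_i}+s\Delta_1 .
\end{equation}
Inserting \eqref{eq:t1}, \eqref{eq:t2} and \eqref{eq:t3} into \eqref{eq:three} yields \eqref{eq:key}.
\end{IEEEproof}

\subsection{Unrestricted Delivery}
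For $n=1$ we can dispense with locality. The difficulty is that several caches together may reveal a file about which each one alone says nothing. We therefore charge file $f$ the amount
\begin{equation}\label{eq:nu}
\nu_f=\max_{i\in[K]}\frac1i\,I(W_f;Z_{[i]}|W_B)\ \in[0,1].
\end{equation}
Although the maximizing $i$ depends on $f$, these charges still fit within the memory.

\begin{lemma}\label{lem:all}
For every symmetric scheme, $\sum_f\nu_f\le M$. Moreover, if $f_1,\dots,f_K$ are distinct files outside $B$, listed in any order, then the rate $R$ of a demand for these files satisfies
\begin{equation}\label{eq:key2}
R\ge\sum_{i=1}^K(1-i\,\nu_{f_i})-\sum_{i=1}^K\Delta_i .
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $i_f$ attain the maximum in \eqref{eq:nu}. For this paragraph only, relabel the files so that $i_1\le\dots\le i_N$. Put
\[
g(i,f)=\frac1iH(Z_{[i]}|W_{[f]},W_B).
\]
By symmetry and submodularity, $g(i,f)$ is nonincreasing in $i$. Since the files are independent,
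\[
g(i_f,f-1)-g(i_f,f)=\frac1{i_f}I(W_f;Z_{[i_f]}|W_{[f-1]},W_B)\ge\nu_f .
\]
Also $g(i_{f+1},f)\le g(i_f,f)$. Summing over $f$ gives $\sum_f\nu_f\le g(i_1,0)\le M$.

For \eqref{eq:key2}, let user $i$ request $f_i$, and let $X$ be the broadcast. Define
\[
C_0=W_B,\qquad C_i=(W_B,Z_{[i]},W_{f_1},\dots,W_{f_i}).
\]
Decodability gives
\[
H(X|C_{i-1})\ge H(X|C_{i-1},Z_i)=H(W_{f_i}|C_{i-1},Z_i)+H(X|C_i).
\]
Hence $R\ge\sum_iH(W_{f_i}|C_{i-1},Z_i)$. By \eqref{eq:almost}, the $i$th term is at least $1-i\nu_{f_i}-\Delta_i$.
\end{IEEEproof}

\subsection{Averaging over the Demands}
Let $u\in[0,1]^N$ satisfy $\sum_fu_f\le M$. For a demand ${\bf d}$, sort the values $u_{d_k}$ as $u_{(1)}\ge\dots\ge u_{(K)}$ and define
\begin{equation}
\hat u({\bf d})=\binom{K+1}2^{-1}\sum_{i=1}^K i\,u_{(i)} .
\end{equation}
Let $A_\theta=\{f:u_f>\theta\}$, and let $a_{\bf d}(A)$ be the number of users whose request lies in $A$. Then
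\begin{equation}\label{eq:cake}
\hat u({\bf d})=\binom{K+1}2^{-1}\int_0^1\binom{a_{\bf d}(A_\theta)+1}2\,d\theta,
\qquad\int_0^1|A_\theta|\,d\theta\le M .
\end{equation}
A set $A$ has probability $p(A)\le P_{|A|}$. By \eqref{eq:binom} and the concavity of $\Phi$,
\begin{equation}\label{eq:avg}
\E\,\hat u({\bf d})=\int_0^1\varphi(p(A_\theta))\,d\theta\le\int_0^1\Phi(|A_\theta|)\,d\theta\le\Phi(M).
\end{equation}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:converse}]
Put $c=\sum_fp_f^2$. If $Kc>1$, then $\varepsilon>K$ and there is nothing to prove. Assume $Kc\le1$, and let $L=\lceil\sqrt{K/c}\,\rceil$.

Let $B_m$ be the set of files obtained in $m$ independent draws from ${\bf p}$, independently of ${\bf d}$. Choose $m$ uniformly from $\{0,\dots,L-1\}$ and take $B=B_m$. Evaluate \eqref{eq:Delta} at the files $d_1,\dots,d_K$.

Fix $i$ and put $\eta_m=\E\,H(W_{d_1}|Z_{[i]},W_{B_m})$, where the expectation is over the file indices. The sequence $\eta_m$ is nonincreasing and lies in $[0,1]$. By the chain rule,
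\begin{equation}\label{eq:pin}
\E\Delta_i=\frac1L\sum_{m=0}^{L-1}\sum_{j=0}^{K-1}(\eta_m-\eta_{m+j})\le\frac1L\sum_{j=0}^{K-1}j=\frac1L\binom K2 .
\end{equation}

Let $\mathcal E$ be the event that two requests coincide or that some request lies in $B$. Then
\[
\Pr(\mathcal E)\le\Big(\binom K2+K(L-1)\Big)c .
\]
Suppose the delivery is local, and fix $n\in[K]$. Outside $\mathcal E$, apply Lemma~\ref{lem:local} with the requested files in decreasing order of $\mu_f$. On $\mathcal E$, use $R({\bf d})\ge0$ and $\lambda_n\le K$. In both cases,
\[
R({\bf d})\ge\lambda_n(\hat\mu({\bf d}))-K\Delta_1-K\mathbf 1_{\mathcal E}.
\]
The vector $\mu$ depends on $B$ but not on ${\bf d}$, so \eqref{eq:avg} applies conditionally on $B$. Since $\lambda_n$ is affine and decreasing, \eqref{eq:pin} gives
\[
\E R({\bf d})\ge\lambda_n(\Phi(M))-\frac{K^3}{2L}-\frac{K^3c}2-K^2(L-1)c .
\]
The three error terms are at most $\frac12$, $\frac12$ and $1$ times $K^{5/2}\sqrt c$, respectively. Their sum is therefore at most $\varepsilon$. Maximizing over $n$ proves \eqref{eq:convloc}.

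For an arbitrary scheme, repeat the argument with $n=1$, using Lemma~\ref{lem:all} and $\nu$ in place of Lemma~\ref{lem:local} and $\mu$. The term $K\Delta_1$ becomes $\sum_i\Delta_i$, which obeys the same bound by \eqref{eq:pin}. This proves \eqref{eq:convall}.
\end{IEEEproof}

\section{Optimality Results}\label{sec:opt}
\subsection{The Whole Trade-off}
Define the largest possible gain over the popularity-blind scheme, and the largest violation of \eqref{eq:law}, by
\[
G=\sup_{0\le M\le N}\big[\Ru(M/N)-\Rloc(M)\big],\qquad
\gamma=\max_{0\le i\le N}\Big[\varphi(P_i)-\frac iN\Big].
\]

\begin{theorem}\label{thm:law}
If ${\bf p}$ obeys the square-root law \eqref{eq:law}, then for every $M\in[0,N]$,
\begin{equation}\label{eq:main}
\Ru(M/N)-\frac{2K^3}{\sqrt N}\ \le\ \Rloc(M)\ \le\ \Runc(M)\ \le\ \Ru(M/N).
\end{equation}
For every ${\bf p}$,
\begin{equation}\label{eq:gain}
\frac{K+1}2\,\gamma\ \le\ G\ \le\ \binom{K+1}2\gamma+\varepsilon .
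\end{equation}
In particular, for fixed $K$ and any sequence of libraries with $p_1\to0$, we have $G\to0$ if and only if $\gamma\to0$. The same holds if $G$ is defined using $\Runc$.
\end{theorem}
\begin{IEEEproof}
The function $M\mapsto M/N+\gamma$ is a concave majorant of the points $(i,\varphi(P_i))$, so $\Phi(M)\le M/N+\gamma$. The slope of $\Ru$ is at least $-\binom{K+1}2$ everywhere. Hence \eqref{eq:convloc} gives the upper bound in \eqref{eq:gain}.

Under \eqref{eq:law}, we have $\gamma=0$ and $p_1\le K/N$, so $\varepsilon\le2K^3/\sqrt N$. Together with \eqref{eq:MAN}, this proves \eqref{eq:main}.

For the lower bound in \eqref{eq:gain}, let $i$ attain $\gamma$ and take $M=i/K$. Then $\Ru(M/N)=K-\frac{K+1}2\cdot\frac iN$. By Proposition~\ref{prop:top}, an uncoded placement achieves $K-\frac{K+1}2\varphi(P_i)$.
\end{IEEEproof}

\begin{rem}
Every distribution with $p_1/p_N\le2K/(K+1)$ obeys \eqref{eq:law}. Indeed, put $x=i/N$ and $P=P_i$. The bound on the ratio gives $x\ge(K+1)P/(2K-(K-1)P)$. This is at least $\varphi(P)$, because $(2+(K-1)P)(2K-(K-1)P)\le(K+1)^2$. The law also admits much larger ratios, of order $K$.
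\end{rem}

\begin{corollary}[Zipf popularity]\label{cor:zipf}
Let $p_f$ be proportional to $f^{-\alpha}$, where $0\le\alpha<1$.
\begin{enumerate}
\item If $\alpha\le1/2$, then for all $K$ and all $\mu\in[0,1]$,
\[
\liminf_{N\to\infty}\Rloc(\mu N)\ge\Big(1-\frac2{\sqrt K}\Big)\Ru(\mu).
\]
\item If $\alpha>1/2$, then for every $x\in(0,1)$,
\[
\limsup_{K\to\infty}\limsup_{N\to\infty}\frac{\Runc(xN/K)}{\Ru(x/K)}\le\frac{2-x^{2-2\alpha}}{2-x}<1 .
\]
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
As $N\to\infty$, we have $p_1\to0$ and $P_i-(i/N)^{1-\alpha}\to0$ uniformly in $i$. The second claim follows from Proposition~\ref{prop:top} with $i=\lceil xN\rceil$.

Let $\alpha\le1/2$. Since $\varphi(\sqrt x)$ is concave in $x$, we have $\Phi(\mu N)\le\varphi(\sqrt\mu)+o(1)$. Furthermore,
\[
\varphi(\sqrt\mu)-\mu=\frac{2(\sqrt\mu-\mu)}{K+1}\le\frac{2\sqrt\mu\,(1-\mu)}{K+1}.
\]
Take $n=\max(1,\lceil K\mu\rceil)$, so that $\Ru(\mu)=\lambda_n(\mu)$. By \eqref{eq:convloc}, the limit inferior is at least
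\[
\lambda_n(\varphi(\sqrt\mu))\ge\Ru(\mu)-\frac{2\sqrt\mu}{n}\cdot\frac{K(1-\mu)}{n+1}.
\]
The function $t\mapsto(K-t)/(t+1)$ is convex, so $\Ru(\mu)\ge K(1-\mu)/(K\mu+1)\ge K(1-\mu)/(n+1)$. Finally, $\sqrt\mu/n\le1/\sqrt K$.
\end{IEEEproof}

\subsection{Small Caches with Unrestricted Codes}
\begin{theorem}\label{thm:small}
For an arbitrary ${\bf p}$, let $\kappa=\max_{i\in[N]}\varphi(P_i)/i$, and let $i^*$ attain this maximum. For $0\le M\le i^*/K$,
\begin{equation}
K-\binom{K+1}2\kappa M-\varepsilon\ \le\ \bar R^*(M)\ \le\ \Runc(M)\ \le\ K-\binom{K+1}2\kappa M .
\end{equation}
\end{theorem}
\begin{IEEEproof}
The linear function $\kappa M$ is a concave majorant of the points $(i,\varphi(P_i))$, so $\Phi(M)\le\kappa M$. Now combine \eqref{eq:convall} with Proposition~\ref{prop:top}.
\end{IEEEproof}

Under the square-root law we may take $i^*=N$. Thus \eqref{eq:main} also holds for $\bar R^*$ when $M\le N/K$.

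\subsection{The Exact Trade-off for Finite Libraries}
At finite $N$, repeated requests allow a small improvement on $\Ru$. Let $G_i:[0,1]\to\mathbb R$ be the piecewise linear function through the points $\big(\frac tK,\binom{K-i}t/\binom Kt\big)$, $t=0,\dots,K$. It is convex and nonincreasing \cite{YMA1,SQG}. Put $R_e=G_1+\dots+G_e$, so that $R_K=\Ru$.

Let $e({\bf d})$ be the number of distinct files in ${\bf d}$. With equal allocation and uncoded placement, the scheme of \cite{YMA1} achieves rate $R_{e({\bf d})}(M/N)$ for every demand ${\bf d}$.

\begin{theorem}\label{thm:exact}
Let $\delta>0$ and $N\ge K^5/\delta$. Suppose that
\begin{equation}\label{eq:margin}
\varphi(P_i)\le\frac iN-\delta\,\frac iN\Big(1-\frac iN\Big)\qquad\text{for all } i\in[N].
\end{equation}
Then, for every $M\in[0,N]$,
\begin{equation}
\Runc(M)=\E\,R_{e({\bf d})}(M/N).
\end{equation}
\end{theorem}
\begin{IEEEproof}
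Only the converse needs proof. Take a symmetric scheme with uncoded placement and local delivery, and let $B=\emptyset$. Then $\mu_f$ is the fraction of $W_f$ stored by each user, and $\Delta_1=0$.

Choose $n\in[K]$ with $M/N\in[\frac{n-1}K,\frac nK]$, and let $-s_e$ be the slope of $R_e$ on this interval. Since each $G_i$ is nonincreasing, $0\le s_e\le s_K$.

\emph{Step 1: a bound for each demand.} For $A\subseteq[N]$, define
\[
\xi^0_{\bf d}(A)=\binom{a_{\bf d}(A)+1}2\Big/\binom{K+1}2 .
\]
If $e({\bf d})=K$, put $\xi_{\bf d}(A)=\xi^0_{\bf d}(A)$. Otherwise, let $\xi_{\bf d}(A)$ be the fraction of the distinct requested files that lie in $A$. With $A_\theta=\{f:\mu_f>\theta\}$ and $e=e({\bf d})$, we claim that
\begin{equation}\label{eq:each}
R({\bf d})\ge R_e(M/N)-s_e\Big(\int_0^1\xi_{\bf d}(A_\theta)\,d\theta-\frac MN\Big).
\end{equation}
For $e=K$, this is Lemma~\ref{lem:local} combined with \eqref{eq:cake}.

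For $e<K$, we use the argument of \cite{YMA1,SQG}. List the distinct requested files as $f_1,\dots,f_e$. By symmetry, we may assume that user $i$ requests $f_i$ for $i\le e$. The chain-rule argument of Lemma~\ref{lem:all} shows that $R({\bf d})$ is at least the sum, over $i\le e$, of the fraction of $W_{f_i}$ absent from $Z_{[i]}$. Among the symbols stored by exactly $t$ users, this fraction is $G_i(t/K)$. Jensen's inequality gives $R({\bf d})\ge\sum_iG_i(\mu_{f_i})$. Averaging over the orderings of the files, we get
\[
R({\bf d})\ge\frac1e\sum_{i=1}^eR_e(\mu_{f_i}).
\]
Bounding $R_e$ below by its supporting line on the chosen interval proves \eqref{eq:each}.

\emph{Step 2: averaging.} Since $\int_0^1|A_\theta|\,d\theta\le M$, it now suffices to show that
\begin{equation}\label{eq:goal}
\E\big[s_{e({\bf d})}\,(\xi_{\bf d}(A)-x)\big]\le0
\end{equation}
for every $A\subseteq[N]$, where $x=|A|/N$.

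Let $\mathcal C$ be the event $e({\bf d})<K$. After division by $s_K$, the left side of \eqref{eq:goal} is at most
\begin{equation}\label{eq:split}
\E\big[\xi^0_{\bf d}(A)-x\big]+\E\Big[\mathbf 1_{\mathcal C}\big(|\xi_{\bf d}(A)-x|+|\xi^0_{\bf d}(A)-x|\big)\Big].
\end{equation}
By \eqref{eq:binom} and \eqref{eq:margin}, the first term is at most $-\delta x(1-x)$.

For the second term, let $S$ be the smaller of $A$ and its complement. Put $y=|S|/N$, so that $y\le2x(1-x)$. Both absolute values equal $y$ if no request lies in $S$, and both are always at most $1$. A union bound gives $\Pr(\mathcal C)\le\binom K2p_1$, and this bound remains valid after conditioning on any one request. The second term is therefore at most
\[
2\binom K2p_1\big(y+K\,p(S)\big).
\]
Now $p_1\le(K+1)/(2N)$ and $p(S)\le(K+1)y/2$. Also $1+\binom{K+1}2\le K^2$. Hence this quantity is at most
\[
\frac{K^5y}{2N}\le\frac{K^5}N\,x(1-x)\le\delta x(1-x).
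\]
So \eqref{eq:split} is nonpositive, which proves \eqref{eq:goal}.
\end{IEEEproof}

\section{Numerical Results}\label{sec:num}
Table~\ref{tab:law} shows how much of the traffic the most popular files may carry under \eqref{eq:law}. With $100$ users, for instance, the top tenth of the library may draw about $31\%$ of the requests, and the top half about $70\%$. Within such limits, no scheme with local delivery improves on equal allocation in a large library, at any cache size.

\begin{table}[h]
\centering
\caption{Largest value of $P_i$ allowed by the square-root law.}
\label{tab:law}
\begin{tabular}{|c|c|c|c|c|}
\hline
$i/N$ & $K=2$ & $K=10$ & $K=100$ & $K\to\infty$\\
\hline
$0.01$ & $0.015$ & $0.046$ & $0.091$ & $0.100$\\
$0.10$ & $0.140$ & $0.256$ & $0.309$ & $0.316$\\
$0.25$ & $0.323$ & $0.453$ & $0.495$ & $0.500$\\
$0.50$ & $0.581$ & $0.678$ & $0.704$ & $0.707$\\
\hline
\end{tabular}
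\end{table}

Beyond the threshold, the gain is substantial. For Zipf exponent $0.8$, taking $x=0.3$ in Corollary~\ref{cor:zipf} gives a rate about $19\%$ below that of equal allocation.

\section{Concluding Remarks}\label{sec:conc}
In a large library, an explicit condition on the cumulative popularities decides whether they can be exploited by schemes with local delivery. If caching only the most popular files does not help at small memory, then no placement helps at any memory, whether coded or uncoded.

Two questions remain. The first is the full trade-off for distributions that violate the law, where Theorem~\ref{thm:converse} need not be tight beyond the initial segment. The second is whether locality can be removed. It was used only to derive \eqref{eq:t3}, but broadcasts that involve unrequested files do appear in optimal linear codes for small libraries \cite{CX}. Removing it from Theorem~\ref{thm:law} would, already for uniform popularity, close the factor-of-two gap of \cite{YMA2} for large libraries.

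\end{document}
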